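\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand*{\Ab}{{\mathbb A}}
\newcommand*{\R}{{\mathbb R}}
\newcommand*{\Sb}{{\mathbb S}}
\newcommand*{\Tb}{{\mathbb T}}
\newcommand*{\one}{{\mathbf 1}}
\newcommand*{\rd}{{\mathrm d}}
\newcommand*{\rH}{{\mathrm H}}
\newcommand*{\cL}{{\mathrm L}}
\newcommand*{\pa}{\partial}
\newcommand*{\la}{\langle}
\newcommand*{\ra}{\rangle}
\newcommand*{\sh}{{\sqcup\mkern-3mu\sqcup}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\des}{des}

\title{The exponential Lie series for continuous semimartingales\\
from a single Taylor expansion}
\author{Claude}
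\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ebrahimi-Fard, Malham, Patras and Wiese showed that the flowmap of a
stochastic system with continuous semimartingale drivers is the exponential
of a Lie series, given explicitly by a Chen--Strichartz formula. We prove
their theorem by one calculation with finite matrices. We conjugate the
operator that counts letters by the $k$th power of the series of multiple
integrals, expand by the product rule, and take the coefficient of $k$. The
Lie brackets and their coefficients appear together. The argument needs no
coproducts, no criterion for Lie elements, and neither the
Dynkin--Specht--Wever nor the Baker--Campbell--Hausdorff theorem. We also
give short proofs of the It\^o form of the series and of the quasi-shuffle
coefficient formula.
\end{abstract}

\section{Introduction}\label{sec:intro}
Let $X^1,\ldots,X^d$ be real continuous semimartingales, let
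$V_1,\ldots,V_d$ be smooth vector fields on $\R^N$ which need not commute,
and let $Y$ solve the It\^o system
\begin{equation*}
Y_t=Y_0+\sum_{i=1}^d\int_0^tV_i(Y_\tau)\,\rd X^i_\tau.
\end{equation*}
The stochastic Taylor expansion represents the flowmap of this system as a
formal series of differential operators. The main theorem of Ebrahimi-Fard,
Malham, Patras and Wiese~\cite{EMPW} expresses the logarithm of that series
in Lie brackets of vector fields, with explicit coefficients. Our purpose is
to simplify its proof. Specifically, we:
\begin{enumerate}
\item Obtain the Lie property and the coefficients at once, from the Taylor
expansion of a single matrix-valued process (Theorem~\ref{thm:main});
\item Pass to It\^o integrals by rewriting one linear equation, with no
orthogonality assumption on the drivers (Corollary~\ref{cor:Ito});
\item Recover the shuffle and quasi-shuffle logarithms of a word from the
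same elementary count (Proposition~\ref{prop:quasi}).
\end{enumerate}

The idea is the following. Let $S=\sum_wJ_w\,w$ be the generating series of
the multiple Fisk--Stratonovich integrals, and let $E$ be the operator that
multiplies each word by its length. We study the process
\begin{equation*}
S^kE\,S^{-k}.
\end{equation*}
Each differentiation in time introduces a commutator with a letter, so its
Taylor expansion consists of nested brackets from the outset. On the other
hand, its term linear in $k$ is $[\log S,E]$, which is $\log S$ with the part
of length $n$ multiplied by $-n$. Equating the two descriptions gives the
theorem.

Exponential Lie series go back to Magnus~\cite{Magnus} and
Chen~\cite{Chen}. The explicit coefficients are found in
Solomon~\cite{Solomon}, Mielnik and Pleba\'nski~\cite{MP} and
Strichartz~\cite{S}. For Wiener drivers see Ben Arous~\cite{BA}, and for
L\'evy drivers Ebrahimi-Fard, Patras and Wiese~\cite{EPW}. The standard
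derivation, which is the one followed in~\cite{EMPW}, has three stages. One
computes $\log S$ as a series of words, using the shuffle relations and a sum
over descent sets. One proves that it is a Lie series, by the criteria of
Friedrichs or Ree or by the theory of the Eulerian idempotent. One then
converts words into brackets by the Dynkin--Specht--Wever theorem. See
Reutenauer~\cite{R} for all of these. The short proofs of the
Baker--Campbell--Hausdorff theorem by Eichler~\cite{Eichler},
Hofst\"atter~\cite{Hofstatter} and Ha~\cite{Ha} concern the second stage, for
a product of two exponentials. In the proof below the three stages are
replaced by one expansion, and $\log S$ is never computed as a series of
words.

The two devices we combine are known separately. Adjoining the grading
derivation is a known way to prove the Dynkin--Specht--Wever theorem for an
element already assumed to be Lie; see Lakos~\cite[Section~1]{Lakos}. The
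case $k=1$ of our expansion is the description of the Dynkin operator as a
logarithmic derivative; see von Waldenfels~\cite{vW} and Menous and
Patras~\cite{MenP}. Closely related is the derivation of Dynkin's formula for
$\log(\mathrm e^x\mathrm e^y)$ through mould calculus by Li, Sauzin and
Sun~\cite{LSS}, who also consider the logarithm of the adjoint action. The
second device is to read off the Eulerian coefficients from $k$th powers.
This belongs to the theory of Adams operations and riffle shuffles; see
Loday~\cite{Loday}, Bayer and Diaconis~\cite{BD} and Diaconis and
Fulman~\cite{DF}. Our contribution is to apply both to the one process
$S^kES^{-k}$, so that nothing has to be known about $\log S$ in advance. We
are not aware of an earlier proof of this kind.

Section~\ref{sec:flowmap} fixes the stochastic notation and lists the rules
of calculus we take as known. Section~\ref{sec:algebra} contains three
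elementary lemmas. The theorem and its It\^o form are proved in
Section~\ref{sec:Lie}, and the logarithms of words are treated in
Section~\ref{sec:quasi}. Section~\ref{sec:conclu} comments on the scope of
the argument.

\section{Chain rule and flowmap}\label{sec:flowmap}
We work on a filtered probability space with the usual conditions. We write
$\la H,Z\ra$ for quadratic covariation, starting from zero, and keep square
brackets for commutators. Let $\Ab$ be the finite alphabet with letters $i$
and $(i,j)$, where $1\leqslant i,j\leqslant d$. Identify $V_i$ with the
operator $\sum_pV_i^p\pa_p$ and put
\begin{equation*}
X^{(i,j)}\coloneqq\la X^i,X^j\ra,\qquad D_i\coloneqq V_i,\qquad
D_{(i,j)}\coloneqq\tfrac12\sum_{p,q=1}^NV_i^pV_j^q\,\pa_p\pa_q.
\end{equation*}
For smooth $f$, It\^o's formula then reads
$\rd f(Y)=\sum_{a\in\Ab}(D_af)(Y)\,\rd X^a$. Applying it repeatedly to its
own integrands leads to the following series.

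\begin{definition}[Flowmap]
The flowmap is the formal series $\varphi\coloneqq\sum_wI_wD_w$, summed over
all words on $\Ab$ including the empty word $\one$. Here
$D_{a_1\cdots a_n}\coloneqq D_{a_1}\cdots D_{a_n}$, while $I_\one\coloneqq1$
and $I_{wa}(t)\coloneqq\int_0^tI_w\,\rd X^a$.
\end{definition}

The Fisk--Stratonovich integral of continuous semimartingales is
$\int H\circ\rd Z\coloneqq\int H\,\rd Z+\frac12\la H,Z\ra$. For continuous
semimartingales $H$, $K$ and $Z$ it obeys the rules
\begin{equation}\label{eq:rules}
\rd(HK)=H\circ\rd K+K\circ\rd H,\qquad
H\circ\rd\Bigl(\int K\circ\rd Z\Bigr)=(HK)\circ\rd Z.
\end{equation}
We apply them entrywise to matrices. For the passage to It\^o integrals we
also use that $\la\int H\,\rd K,Z\ra=\int H\,\rd\la K,Z\ra$, and that the
covariation with a continuous process of finite variation is zero. These
standard facts, see Protter~\cite{Protter}, are the only results we quote.

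Define $J_\one\coloneqq1$ and $J_{wa}(t)\coloneqq\int_0^tJ_w\circ\rd X^a$. To
the letter $(i,j)$ attach the operator
\begin{equation}\label{eq:Vij}
V_{(i,j)}\coloneqq D_{(i,j)}-\tfrac12V_iV_j
=-\tfrac12\sum_{p,q=1}^NV_i^p(\pa_pV_j^q)\,\pa_q,
\end{equation}
which is a vector field, and set
$V_{a_1\cdots a_n}\coloneqq V_{a_1}\cdots V_{a_n}$. The symbols $I$, $J$ and
$V$ are extended linearly in their subscripts. The series $\sum_wJ_wV_w$ is
the Fisk--Stratonovich form of the flowmap. We verify that it equals
$\varphi$ in Proposition~\ref{prop:conv}.

\begin{remark}
As in~\cite{EMPW}, the series are formal. To be precise, if each $V_i$ is
replaced by $\varepsilon V_i$, they become power series in $\varepsilon$
whose coefficients are finite sums. Identities hold coefficient by
coefficient, almost surely for all $t$. In~\cite{EMPW} the drivers satisfy
$\la X^i,X^j\ra=0$ for $i\neq j$. In that case every integral containing a
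letter $(i,j)$ with $i\neq j$ vanishes, and deleting those letters leaves the
alphabet used there.
\end{remark}

\section{Words, operators and descents}\label{sec:algebra}
Write $|w|$ for the length of the word $w$, and fix $m\geqslant1$. Let
$\Tb_m$ be the real algebra with basis the words of length at most $m$, in
which words are multiplied by concatenation and longer words are set to zero.
It is finite dimensional. An identity between formal series of words holds as
soon as it holds in every $\Tb_m$.

We identify $P\in\Tb_m$ with the operator of left multiplication by $P$ on
$\Tb_m$. No information is lost, since that operator sends $\one$ to $P$. For
any linear operator $Z$ on $\Tb_m$, any letter $a$ and any non-empty word
$w=a_1\cdots a_n$, put
\begin{equation*}
\ad_aZ\coloneqq[a,Z],\qquad
\ad_w\coloneqq\ad_{a_1}\cdots\ad_{a_n},\qquad
[w]_\cL\coloneqq[a_1,[a_2,\ldots,[a_{n-1},a_n]\cdots]].
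\end{equation*}
By convention $\ad_\one$ is the identity and $[a]_\cL=a$.

\begin{lemma}[Euler operator]\label{lem:E}
Let $E$ be the linear operator on $\Tb_m$ that sends each word $v$ to
$|v|\,v$. For every non-empty word $w$ we have the operator identities
\begin{equation*}
[E,w]=|w|\,w\qquad\text{and}\qquad\ad_wE=-[w]_\cL.
\end{equation*}
\end{lemma}
\begin{proof}
The operator $[E,w]$ sends $v$ to $(|wv|-|v|)\,wv=|w|\,wv$. In particular
$\ad_{a_n}E=-a_n$. Now apply $\ad_{a_1}\cdots\ad_{a_{n-1}}$.
\end{proof}

Below, $O(k^2)$ stands for a polynomial in $k$ divisible by $k^2$.

\begin{lemma}[Logarithm from powers]\label{lem:log}
Let $S\in\Tb_m$ have constant term $\one$. Then $S^k$ is a polynomial
function of $k\in\mathbb Z$, and $S^k=\one+k\log S+O(k^2)$.
\end{lemma}
\begin{proof}
Since $(S-\one)^{m+1}=0$, the binomial series gives
$S^k=\sum_{j=0}^m\binom kj(S-\one)^j$. For $j\geqslant1$ we have
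\begin{equation}\label{eq:binom}
\binom kj=\frac{k(k-1)\cdots(k-j+1)}{j!}=\frac{(-1)^{j-1}}{j}\,k+O(k^2),
\end{equation}
and $\log S$ is by definition
$\sum_{j\geqslant1}\frac{(-1)^{j-1}}{j}(S-\one)^j$.
\end{proof}

\begin{definition}[Descents and coefficients]
Let $n\geqslant1$ and let $\sigma$ be an integer-valued map on
$\{1,\ldots,n\}$, for instance a permutation. A descent of $\sigma$ is an
index $i<n$ with $\sigma(i)\geqslant\sigma(i+1)$. With $r=\des(\sigma)$ the
number of descents, put
\begin{equation*}
B_\sigma(k)\coloneqq\binom{k+n-1-r}{n}
\qquad\text{and}\qquad
c_\sigma\coloneqq\frac{(-1)^r}{n}\binom{n-1}{r}^{-1}.
\end{equation*}
\end{definition}

\begin{lemma}[Descent count]\label{lem:count}
For $k\geqslant1$ there are exactly $B_\sigma(k)$ integer sequences
$1\leqslant p_1\leqslant\cdots\leqslant p_n\leqslant k$ such that
$p_i<p_{i+1}$ at every descent $i$ of $\sigma$. Moreover
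$B_\sigma(k)=c_\sigma k+O(k^2)$.
\end{lemma}
\begin{proof}
Add to $p_i$ the number of non-descents among $1,\ldots,i-1$. This is a
bijection onto the strictly increasing sequences of length $n$ in
$\{1,\ldots,k+n-1-r\}$, which proves the count. In the product
\begin{equation*}
n!\,B_\sigma(k)=(k+n-1-r)\cdots(k+1)\cdot k\cdot(k-1)\cdots(k-r)
\end{equation*}
the constant term is zero and the coefficient of $k$ is
$(-1)^r\,r!\,(n-1-r)!=n!\,c_\sigma$.
\end{proof}

\section{Exponential Lie series}\label{sec:Lie}
For $w=a_1\cdots a_n$ and $\sigma$ in the symmetric group $\Sb_n$, write
$\sigma(w)\coloneqq a_{\sigma(1)}\cdots a_{\sigma(n)}$. Note that
$V_{[w]_\cL}$ is the iterated Lie bracket
$[V_{a_1},[V_{a_2},\ldots,[V_{a_{n-1}},V_{a_n}]\cdots]]$ of vector fields.

\begin{theorem}[Chen--Strichartz Lie series, \cite{EMPW}]\label{thm:main}
For arbitrary continuous semimartingales $X^1,\ldots,X^d$ we have
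\begin{equation}\label{eq:main}
\log\Bigl(\sum_wJ_wV_w\Bigr)
=\sum_{w\neq\one}\frac1{|w|}\,J_{\Lambda(w)}V_{[w]_\cL},
\qquad\text{where}\qquad
\Lambda(w)\coloneqq\sum_{\sigma\in\Sb_{|w|}}c_\sigma\,\sigma^{-1}(w).
\end{equation}
\end{theorem}

The statement in~\cite{EMPW} also identifies $\Lambda(w)$ with the shuffle
logarithm $\log^\sh(w)$. We do not need this to prove~\eqref{eq:main}, and we
establish it in Proposition~\ref{prop:quasi}.

\begin{proof}
Let $S\coloneqq\sum_wJ_w\,w$, taken in $\Tb_m$. By the definition of the
$J_w$ we have $S_0=\one$ and $\rd S=\sum_aS\,a\circ\rd X^a$. The inverse
$S^{-1}$ is a polynomial in $S$, hence a continuous semimartingale, and
\eqref{eq:rules} applied to $SS^{-1}=\one$ gives
$\rd S^{-1}=-\sum_aa\,S^{-1}\circ\rd X^a$. So the conjugation map
$C\colon Z\mapsto SZS^{-1}$, acting on operators on $\Tb_m$, starts at the
identity and satisfies
\begin{equation*}
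\rd C=\sum_a(C\ad_a)\circ\rd X^a.
\end{equation*}

Fix an integer $k\geqslant1$. We compute the Taylor expansion of
$C^k(E)=S^kES^{-k}$. For words $u_1,\ldots,u_k$ put
$F(u_1,\ldots,u_k)\coloneqq(C\ad_{u_1})\cdots(C\ad_{u_k})(E)$. By the product
rule,
\begin{equation}\label{eq:step}
F_t(u_1,\ldots,u_k)=\ad_{u_1\cdots u_k}E
+\sum_a\sum_{j=1}^k\int_0^tF_\tau(u_1,\ldots,a\,u_j,\ldots,u_k)\circ\rd X^a_\tau.
\end{equation}
Start from $F(\one,\ldots,\one)=C^k(E)$ and substitute \eqref{eq:step} into
itself. The remainder vanishes once the $u_j$ contain more than $m$ letters in
total, because each letter lengthens a word while $S$, $S^{-1}$ and $E$ never
shorten one.

A term carrying the integral $J_w$, with $w=a_1\cdots a_n$, arises by placing
$a_n,a_{n-1},\ldots,a_1$ in turn at the front of one of the $k$ arguments.
Say $a_i$ goes to argument $g(i)$; each map
$g\colon\{1,\ldots,n\}\to\{1,\ldots,k\}$ occurs once. The resulting term is
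$J_w\ad_{\sigma(w)}E$, where $\sigma(1),\ldots,\sigma(n)$ lists the indices
by increasing value of $g$, with ties in their natural order. Thus $g$
produces a given $\sigma$ exactly when the sequence $p_i=g(\sigma(i))$
increases weakly, and strictly at each descent of $\sigma$. By
Lemma~\ref{lem:count} there are $B_\sigma(k)$ such maps, and by
Lemma~\ref{lem:E} we have $\ad_{\sigma(w)}E=-[\sigma(w)]_\cL$. Hence
\begin{equation}\label{eq:key}
S^kE\,S^{-k}=E-\sum_{w\neq\one}J_w\sum_{\sigma\in\Sb_{|w|}}
B_\sigma(k)\,[\sigma(w)]_\cL.
\end{equation}

Both sides of \eqref{eq:key} are polynomials in $k$, and they agree at all
positive integers. By Lemmas~\ref{lem:log} and~\ref{lem:count}, equality of
their linear terms says that
\begin{equation*}
[E,\log S]=\sum_{w\neq\one}J_w\sum_{\sigma\in\Sb_{|w|}}c_\sigma\,[\sigma(w)]_\cL.
\end{equation*}
Now $\log S$ has no constant term, and by Lemma~\ref{lem:E} the commutator
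with $E$ multiplies its part of length $n$ by $n$. Therefore
\begin{equation}\label{eq:free}
\log S=\sum_{w\neq\one}\frac{J_w}{|w|}\sum_{\sigma\in\Sb_{|w|}}
c_\sigma\,[\sigma(w)]_\cL.
\end{equation}
As $m$ is arbitrary, this is an identity of formal series. Take $\sigma(w)$
as the summation variable and apply the algebra homomorphism $w\mapsto V_w$
to obtain~\eqref{eq:main}.
\end{proof}

\begin{example}
In the sum in \eqref{eq:key}, the integrals $J_{ab}$ and $J_{abc}$ multiply,
respectively,
\begin{equation*}
\tbinom{k+1}2[a,b]+\tbinom k2[b,a]
\qquad\text{and}\qquad
\tbinom{k+1}2[a,[b,c]]-\tbinom k2[c,[b,a]],
\end{equation*}
where the six terms of the second expression have been collected by
antisymmetry. Taking the coefficient of $k$ and dividing by the length gives
$\frac12[a,b]$ and $\frac16\bigl([a,[b,c]]+[c,[b,a]]\bigr)$, the second and
third terms of the Magnus expansion.
\end{example}

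We turn to It\^o integrals. Let $h$ be the algebra homomorphism on linear
combinations of words determined by
\begin{equation*}
h(i)\coloneqq i\qquad\text{and}\qquad
h\bigl((i,j)\bigr)\coloneqq(i,j)+\tfrac12\,ij.
\end{equation*}
Write $w\preceq u$ if $u$ is obtained from $w$ by replacing some of its
letters $(i,j)$, possibly none, by the corresponding two-letter words $ij$.
Then $h(w)=\sum_{u\succeq w}2^{|w|-|u|}\,u$. The transpose of $h$ is
$\exp_\rH(u)\coloneqq\sum_{w\preceq u}2^{|w|-|u|}\,w$, which is the
exponential of Hoffman~\cite{H} for this alphabet.

\begin{proposition}[Conversion to It\^o integrals]\label{prop:conv}
We have $\sum_wJ_w\,w=\sum_wI_w\,h(w)$. Consequently $J_u=I_{\exp_\rH(u)}$
for every word $u$, and $\sum_wJ_wV_w=\varphi$.
\end{proposition}
\begin{proof}
Work in $\Tb_m$. The $X^{(i,j)}$ have finite variation, so
$\la S,X^{(i,j)}\ra=0$ and $\rd\la S,X^j\ra=\sum_iS\,i\,\rd X^{(i,j)}$. The
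It\^o form of the equation for $S$ is therefore
\begin{equation*}
\rd S=\sum_aS\,a\,\rd X^a+\tfrac12\sum_{i,j}S\,ij\,\rd X^{(i,j)}
=\sum_aS\,h(a)\,\rd X^a.
\end{equation*}
Its iteration terminates and gives $S=\sum_wI_w\,h(w)$. Comparing
coefficients of $u$ gives the formula for $J_u$. Finally \eqref{eq:Vij} says
that $V_{h(a)}=D_a$ for each letter, so $V_{h(w)}=D_w$ for each word.
\end{proof}

\begin{corollary}[It\^o Lie series, \cite{EMPW}]\label{cor:Ito}
The It\^o flowmap $\varphi=\sum_wI_wD_w$ satisfies
\begin{equation*}
\log\varphi
=\sum_{w\neq\one}\sum_{\sigma\in\Sb_{|w|}}\frac{c_\sigma}{|w|}\,
I_{\exp_\rH(\sigma^{-1}(w))}V_{[w]_\cL}
=\sum_{w\neq\one}I_w\sum_{u\succeq w}\frac1{2^{|u|-|w|}}
\sum_{\sigma\in\Sb_{|u|}}\frac{c_\sigma}{|u|}\,V_{[\sigma(u)]_\cL}.
\end{equation*}
\end{corollary}
\begin{proof}
Substitute Proposition~\ref{prop:conv} into \eqref{eq:main} for the first
form, and into the image of \eqref{eq:free} under $w\mapsto V_w$ for the
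second.
\end{proof}

\section{Shuffle and quasi-shuffle Chen--Strichartz formula}\label{sec:quasi}
It remains to identify $\Lambda(w)$ with the shuffle logarithm.
Lemma~\ref{lem:count} does this, and gives at the same time the quasi-shuffle
formula of Novelli, Patras and Thibon~\cite{NPT}; see also~\cite{EMPW2} and
\cite[Section~5]{EMPW}. In this section the alphabet is arbitrary. Its linear
span, over a field of characteristic zero, carries a commutative associative
bilinear product $\diamond$.

\begin{definition}[Quasi-shuffle product and logarithm]
The bilinear product $*$ on words has unit $\one$ and satisfies
$ua*vb=(u*vb)\,a+(ua*v)\,b+(u*v)\,(a\diamond b)$ for letters $a$ and $b$. For
a non-empty word $w$ put
\begin{equation*}
\log^*(w)\coloneqq\sum_{j\geqslant1}\frac{(-1)^{j-1}}{j}\,Q_j(w),
\qquad
Q_j(w)\coloneqq\sum_{\substack{u_1\cdots u_j=w\\u_1,\ldots,u_j\neq\one}}
u_1*\cdots*u_j.
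\end{equation*}
When $\diamond$ is zero, $*$ is the shuffle product and $\log^*$ is written
$\log^\sh$.
\end{definition}

Let $\Sb_n'$ be the set of all surjections
$\zeta\colon\{1,\ldots,n\}\to\{1,\ldots,q\}$ with $q\leqslant n$. For
$w=a_1\cdots a_n$ put $w_\zeta\coloneqq b_1\cdots b_q$, where $b_\ell$ is the
$\diamond$-product of the letters $a_i$ with $\zeta(i)=\ell$.

\begin{proposition}[Logarithm of a word]\label{prop:quasi}
For every word $w$ of length $n\geqslant1$ we have
\begin{equation*}
\log^*(w)=\sum_{\zeta\in\Sb_n'}c_\zeta\,w_\zeta.
\end{equation*}
In particular $\log^\sh(w)=\Lambda(w)$.
\end{proposition}
\begin{proof}
A factorization $w=u_1\cdots u_k$, with empty factors allowed, corresponds to
a sequence $1\leqslant p_1\leqslant\cdots\leqslant p_n\leqslant k$, the $i$th
letter of $w$ lying in $u_{p_i}$. We claim that $u_1*\cdots*u_k$ is the sum
of $w_\zeta$ over the surjections that increase strictly along each factor.
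Indeed, induction on $k$ extends the defining recursion to
\begin{equation*}
u_1*\cdots*u_k=\sum_K(u_1^K*\cdots*u_k^K)\,b_K.
\end{equation*}
Here $K$ runs over the non-empty subsets of $\{j\colon u_j\neq\one\}$, the
superscript removes the last letter of $u_j$ when $j\in K$, and $b_K$ is the
$\diamond$-product of the removed letters. The sum over surjections obeys the
same recursion, because $\zeta$ takes its largest value exactly at the last
positions of the factors in some such $K$. The claim follows by induction on
the total length.

A given $\zeta$ thus occurs precisely when $p_i<p_{i+1}$ at each of its
descents. Sum over all factorizations, grouping them first by which factors
are non-empty and then by $\zeta$. Lemma~\ref{lem:count} gives
\begin{equation*}
\sum_{j=1}^n\binom kjQ_j(w)=\sum_{u_1\cdots u_k=w}u_1*\cdots*u_k
=\sum_{\zeta\in\Sb_n'}B_\zeta(k)\,w_\zeta
\end{equation*}
for all $k\geqslant1$. Now take the coefficient of $k$,
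using~\eqref{eq:binom}. If $\diamond$ is zero, then $w_\zeta=0$ unless
$\zeta$ is a permutation, in which case $w_\zeta=\zeta^{-1}(w)$.
\end{proof}

\section{Concluding remarks}\label{sec:conclu}
Each feature of the Chen--Strichartz formula can be seen in the
identity~\eqref{eq:key}. The brackets come from differentiating a
conjugation, the descents from distributing letters among $k$ factors, and
the factor $1/|w|$ from undoing the commutator with $E$. The proof of
\eqref{eq:free} uses no property of the integral other than bilinearity
and~\eqref{eq:rules}. It therefore applies unchanged to continuous paths of
bounded variation, where it gives the classical formula of~\cite{S} as a
formal series. Convergence is a separate question, which is not part of the
theorem of~\cite{EMPW} and which we have not considered.

\end{document}
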